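\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\sr}{\mathscr}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\newtheoremstyle{num}{}{}{\itshape}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}\thmnote{ #3}}
\newtheoremstyle{numd}{}{}{}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{num}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
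\newtheorem{cor}[thm]{Corollary}
\theoremstyle{numd}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{exms}{Examples}

\begin{document}

\title[Closed Geodesics and Curves with Constrained Curvature]{Closed Geodesics and the Homotopy Type of Spaces of Curves with Constrained Curvature on Riemannian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed oriented Riemannian surface, $\sr I$ the space of regular closed curves on $S$, and $\sr C_R\subset\sr I$ the subspace of curves with no focal point within distance $R$. For a generic metric, and for all but countably many $R$ below an explicit bound, we prove that $\sr C_R$ is homotopy equivalent to $\sr I$ with one disc bundle over a circle attached for each closed geodesic $g$. The rank of this bundle is
\[
2\fl{\frac{\ell(g)}{4R}}+1-\ind(g),
\]
where $\ell$ is the length and $\ind$ the Morse index. In negative curvature this gives the homotopy type of every component explicitly. We deduce that the homology of the spaces of closed curves with geodesic curvature in $(-c,c)$, as $c\to\infty$, determines the length spectrum of a generic metric. We also show that Little's theorem on locally convex curves, and Saldanha's description of the homotopy type of their space, hold on every sphere of positive Gaussian curvature.
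\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection*{History of the problem}
Let $S$ be a closed oriented Riemannian surface and $\sr I$ the space of its regular closed curves. By a theorem of Smale \cite{Smale}, $\sr I$ is homotopy equivalent to the free loop space of the unit tangent bundle of $S$. Let $\sr C_{\ka_1}^{\ka_2}\subset\sr I$ consist of the curves whose geodesic curvature lies in $(\ka_1,\ka_2)$. The inclusion is usually not a homotopy equivalence, that is, the h-principle fails. The problem is to describe the additional topology.

On the round sphere, Little \cite{Little} found that $\sr C_0^{+\infty}$ has three components, whereas $\sr I$ has two. Saldanha \cite{Sal} determined its homotopy type. The component of simple curves is homotopy equivalent to $\SO_3$, and the other two to
\begin{equation}\label{E:Sal}
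\SO_3\times(\Omega\Ss^3\vee\Ss^2\vee\Ss^6\vee\cdots)\quad\text{and}\quad
\SO_3\times(\Omega\Ss^3\vee\Ss^4\vee\Ss^8\vee\cdots).
\end{equation}
Saldanha and Z\"uhlke \cite{SZ} counted the components for every interval. They guessed that the additional topology always consists of even-dimensional spheres, with dimensions given by formulas involving integer parts. Zhou \cite{Zhou} constructed additional homology classes for spherical curves with prescribed ends. On flat surfaces, where the question goes back to Dubins \cite{Dubins}, each component of the space of curves with prescribed ends is contractible or a homotopy sphere \cite{SZflat}. Hyperbolic surfaces are studied in \cite{SZhyp}, and locally convex curves in $\Ss^3$ in \cite{AGS}.

All of these works assume constant curvature. Their basic constructions cut a curve and move the pieces by symmetries of the ambient space. For general metrics, the closest result known to us is that of Mostovoy and Sadykov \cite{MS}. It identifies the space of nondegenerate curves with a loop space after a stabilization, which erases the additional topology.

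\subsection*{Brief overview of this work}
We treat surfaces of variable curvature and show that the additional topology comes from closed geodesics.

The natural parameter in \cite{SZ} is the radius of curvature, that is, the distance from a curve to its caustic. This makes sense on any surface. Let $\sr C_R$ be the space of closed curves whose parallel curves at distances up to $R$, on both sides, are regular. On the unit sphere $\sr C_R=\sr C_{-\cot R}^{+\cot R}$, and on a flat torus $\sr C_R=\sr C_{-1/R}^{+1/R}$. Theorem A says that $\sr C_R$ is obtained from $\sr I$ by attaching two cells for each closed geodesic $g$, of dimensions $d(g)$ and $d(g)+1$, where
\begin{equation}\label{E:d}
d(g)=2\fl{\frac{\ell(g)}{4R}}+1-\ind(g).
\end{equation}
The metric is assumed to be generic, and $R$ must avoid a countable set and lie below a bound $R_*$. This bound is infinite in nonpositive curvature. The cells consist of chains of circular arcs which meander along $g$.

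Theorem B transfers this description to the constraint $|\ka|<c$ on the geodesic curvature, and computes the homology exactly. Here the result is asymptotic: it holds for large $c$ outside a set of density zero, in degrees up to any fixed multiple of $c$. Theorem C needs no genericity. It states that $\sr C_0^{+\infty}$ has the same homotopy type for all metrics of positive curvature on the sphere.

\subsection*{Outline of the sections}
In \S1 curves are regarded as trajectories of two vector fields on the unit tangent bundle. The main theorems are stated in \S2, where we also introduce extremals. These are the trajectories whose endpoint cannot be moved freely to first order, the abnormal extremals of control theory \cite{AS}. In constant curvature they are chains of half-circles, like the critical curves of \cite{SZflat} and \cite{Zhou}.

The obstacle to a Morse theory is that a bound on curvature does not bound length. It is removed in \S3. Long extremals have high index, so finite-dimensional families of long curves can be deformed piece by piece, with estimates independent of the length. The outcome is Theorem D: the topology in a given range of dimensions changes only at short closed extremals. The second variation that we use is due to Agrachev and Gamkrelidze \cite{AG}. The principle that singular curves of large index do not affect homotopy appears, in sub-Riemannian geometry, in \cite{ABL}.

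In \S4 we filter closed curves by the size of a final arc of extreme curvature. Curves that end in a half-turn are flexible, much like the loose curves of \cite{Sal} and the diffuse curves of \cite{SZ}. The filtration has exactly one circle of critical points for each closed geodesic. Its index is computed in \S5, and the main theorems are proved in \S6. An appendix contains the routine facts on smoothing.

\section{Spaces of Curves on a Surface with Constrained Curvature}

\subsection*{Basic definitions and notation}
Throughout, $S$ is a closed connected oriented surface with a smooth metric of Gaussian curvature $K$. Its universal cover is $\tilde S$, and $\pr\colon M\to S$ is its unit tangent bundle. The flow of a vector field $Z$ is written $e^{tZ}$. A map is \emph{$N$-connected} if, at all basepoints, it is bijective on $\pi_i$ for $i<N$ and surjective on $\pi_N$.

Closed geodesics are nonconstant and oriented, and different iterates are counted separately. The metric is \emph{bumpy} if no closed geodesic has a nonzero periodic normal Jacobi field. Bumpy metrics are generic \cite{Anosov}, and have finitely many closed geodesics of length below any given bound.

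Let $G$ be the geodesic vector field on $M$ and let $V$ generate the counterclockwise rotation of the fibers. Let $H$ move a unit vector by parallel transport along the geodesic which leaves it orthogonally to the left. Then
\[
[V,G]=H,\qquad [H,V]=G,\qquad [G,H]=KV.
\]
The plane field $\De$ spanned by $G$ and $V$ is a contact structure. The unit tangent $\Ga$ of a regular curve $\gamma$ with geodesic curvature $\ka$ satisfies $\dot\Ga=|\dot\gamma|(G+\ka V)$.

The fields $V_s=(e^{sH})^*V$ solve the Jacobi equation
\begin{equation}\label{E:Jacobi}
\partial_s^2V_s=-(K\circ\pr\circ e^{sH})V_s,\qquad V_0=V,\qquad \partial_sV_s|_{s=0}=G.
\end{equation}
Hence $V_s$ lies in $\De$ and turns strictly monotonically with $s$. It makes less than a half-turn over any interval shorter than the injectivity radius $\inj\tilde S$.

\subsection*{Spaces of curves}
Let $R_*$ be the supremum of the $R$ such that $4R<\inj\tilde S$ and all closed balls of radius at most $2R$ in $\tilde S$ are convex. Thus $R_*=\infty$ if $K\le0$, and $R_*=\frac\pi4$ on the unit sphere.

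\begin{defn}
Let $\sr I$ be the space of $C^2$ immersions $\R/\Z\to S$, with the $C^2$ topology. Let $\sr C_{\ka_1}^{\ka_2}$ be the open subset where $\ka_1<\ka<\ka_2$. For $0<R<R_*$, let $\sr C_R$ be the open subset where all parallel curves $\pr\circ e^{sH}\circ\Ga$, $|s|\le R$, are regular.
\end{defn}

These spaces are Banach manifolds, so they have the homotopy type of CW complexes \cite{Palais}. A parallel curve is singular exactly when $\dot\Ga$ is a multiple of $V_s$. Therefore $\gamma\in\sr C_R$ if and only if $\dot\Ga$ lies in the open cone spanned by
\begin{equation}\label{E:rod}
X_R=-V_{-R}\quad\text{and}\quad Y_R=V_R.
\end{equation}
As $R$ decreases to $0$, these cones increase to the half-plane $\De_+=\{aG+bV:a>0\}$.

\subsection*{Wedges and trajectories}
It is convenient to allow the curvature to jump and to reach its bounds.

\begin{defn}
A \emph{wedge} is a pair $(X,Y)$ of smooth vector fields which span $\De$. Its \emph{cone} consists of their nonnegative combinations. A \emph{control} is a pair $w=(a,b)$ of nonnegative functions in $L^\infty[0,1]$, with $a+b$ bounded away from $0$. A \emph{trajectory} is a solution of $\dot\Ga=aX+bY$, and its \emph{duration} is $T=\int_0^1(a+b)$.
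\end{defn}

Each trajectory has a unique reparametrization with control $T(1-u,u)$, where $0\le u\le1$. We identify it with this reparametrization. Trajectories then form the space $M\times(0,\infty)\times\sr U$, where the set $\sr U$ of such functions $u$ is compact and metrizable in the weak-$*$ topology. The continuity properties of this topology are recalled in (\ref{L:continuity}) and used freely.

An \emph{adjoint vector} along $\Ga$ is a field of covectors $\la(t)$ transported by the flow of $aX+bY$. For any vector field $Z$ and any variation of the trajectory,
\begin{gather}
\frac{d}{dt}\la(Z)=\la(a[X,Z]+b[Y,Z]),\label{E:adjoint}\\
\la(1)(\delta\Ga(1))=\la(0)(\delta\Ga(0))+\int_0^1\la(\delta a\,X+\delta b\,Y)\,dt.\label{E:first}
\end{gather}

\begin{defn}
For a diffeomorphism $\psi$ of $M$, let $\Lambda_\psi$ be the space of continuous paths with $\psi(\Ga(1))=\Ga(0)$. Let $\sr T(X,Y,\psi)$ be the space of trajectories with this property; we call them \emph{loops}. We omit $\psi$ when it is the identity.

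A \emph{family} is a smooth family $(X_\tau,Y_\tau,\psi_\tau)$, with $\tau$ in a compact interval $J$, whose loops have durations bounded away from $0$. Its \emph{total space} $\sr Z$ consists of the pairs $(\tau,\Ga)$ with $\Ga\in\sr T(X_\tau,Y_\tau,\psi_\tau)$. The fibers of $\tau\colon\sr Z\to J$ are denoted by $\sr Z_t$.
\end{defn}

The bound on durations makes the subsets $\{T\le\text{const}\}$ of $\sr Z$ compact. It holds if no $\psi_\tau$ has a fixed point. It also holds if $\psi_\tau\equiv\id$, because locally there is a function increasing along both $X_\tau$ and $Y_\tau$.

\begin{lemma}\label{L:smooth}
Let $(X_j,Y_j)$, $j\ge1$, be wedges such that $X_j$ and $Y_j$ lie in the open cone of $(X_{j+1},Y_{j+1})$. Let $\sr S$ be the space, with the $C^1$ topology, of $C^1$ paths in $\Lambda_\psi$ whose velocities lie in the union of the open cones. Then $\sr S$ is weakly equivalent, over $\Lambda_\psi$, to the mapping telescope of the spaces $\sr T(X_j,Y_j,\psi)$. The same holds for total spaces of families, compatibly with the inclusions of fibers. If $\psi=\id$, the paths in $\sr S$ may be required to be $C^1$ on $\R/\Z$.
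\end{lemma}

The proof is in the appendix. Reparametrization proportional to arc-length shows that $\sr C_R$ and $\sr C_{\ka_1}^{\ka_2}$ are homotopy equivalent to spaces $\sr S$ of this kind.

We use Smale's theorem \cite{Smale} in the following form. The map $\gamma\mapsto(\Ga(0),\Ga(1))$ is a Serre fibration on regular curves $[0,1]\to S$, and $\gamma\mapsto\Ga$ is a weak equivalence from each fiber to the corresponding space of continuous paths. Consequently $\sr S\to\Lambda_\psi$ is a weak equivalence when the union of the open cones is $\De_+$. In particular, $\sr I\simeq\Lambda$.

\section{The Homotopy Type of $\sr C_R$}

Our main result is the following.

\begin{thm}[A]\label{T:A}
Let $S$ be bumpy and $0<R<R_*$. Suppose that no closed geodesic has length in $4R\Z$. Then $\sr C_R$ is homotopy equivalent to a space obtained from $\sr I$ by successively attaching, for each closed geodesic $g$, a disc bundle over $\Ss^1$ of rank
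\[
d(g)=2\fl{\frac{\ell(g)}{4R}}+1-\ind(g)
\]
along its sphere bundle. Under this equivalence, the inclusion $\sr C_R\to\sr I$ is homotopic to a retraction onto $\sr I$.
\end{thm}

The index of $g$ is that of the second variation of length on broken normal Jacobi fields, for any subdivision into segments shorter than $\inj\tilde S$ \cite{Kl}. Since $\fl{\ell(g)/4R}+1$ segments suffice,
\begin{equation}\label{E:lower}
d(g)\ge\fl{\ell(g)/4R}.
\end{equation}
Thus only finitely many cells are attached in each dimension.

\begin{cor}\label{C:negative}
Suppose that $K<0$, and let $R>0$ be such that no closed geodesic has length in $4R\Z$. The part of $\sr C_R$ in the regular homotopy class of a closed geodesic $g$ is homotopy equivalent to
\[
\Ss^1\times\big(\Ss^1\vee\Ss^{2\fl{\ell(g)/4R}+1}\big).
\]
Over every other component of $\sr I$, the inclusion $\sr C_R\to\sr I$ is a homotopy equivalence.
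\end{cor}

\begin{thm}[B]\label{T:B}
Let $S$ be bumpy and $L>0$. There is a constant $A$ with the following property. Suppose that $c>A$ and that $\dist(c\,\ell(g)/4,\Z)>A/c$ for all closed geodesics with $\ell(g)\le A$. Then for $j\le Lc$ the map
\[
H_j(\sr C_{-c}^{+c};\Z_2)\to H_j(\sr I;\Z_2)
\]
is onto, and its kernel has dimension $n_j+n_{j-1}$. Here $n_j$ is the number of closed geodesics with $2\fl{c\,\ell(g)/4}+1-\ind(g)=j$.
\end{thm}

\begin{thm}[C]\label{T:C}
If $K>0$, then $\sr C_0^{+\infty}$ is homotopy equivalent to the corresponding space for the round sphere. In particular, it has exactly three components, with the homotopy types of $\SO_3$ and of the two spaces in \eqref{E:Sal}.
\end{thm}

\begin{exms}
(a) Let $S$ be bumpy, and suppose that $\ell>0$ is not the length of a closed geodesic. For large $c$ as in Theorem B, the kernels in degrees $j\le c\ell/2$ have total dimension twice the number of closed geodesics shorter than $\ell$. Hence they determine the length spectrum, with multiplicities.

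(b) If $K<0$, the dimensions of the spheres in (\ref{C:negative}) determine the marked length spectrum as $R\to0$. By Otal's theorem \cite{Otal}, they determine the metric.

(c) The round sphere is not bumpy, but it provides a check on \eqref{E:d}. The $j$-fold great circles have index $2j-1$ and two periodic normal Jacobi fields. Subtracting both numbers leaves the even dimension $2\fl{\pi j/2R}-2j$, of the form guessed in \cite{SZ}.
\end{exms}

\subsection*{Extremals}
Let $Z$ be a nowhere zero section of $\De$. Since $\De$ is contact, the planes $(e^{tZ})^*\De$ at a point $q$ turn about $Z$ with nonzero speed. The \emph{conjugate time} $t_Z(q)$ is the first $t>0$ at which they return to $\De$. Suppose that it is finite for all $q$. Then it is smooth and bounded, and the \emph{conjugate map}
\[
\Phi_Z(q)=e^{t_Z(q)Z}q
\]
is a diffeomorphism, with inverse $\Phi_{-Z}$. It preserves $\De$ and takes $Z$ to a positive multiple of itself. It depends only on the direction of $Z$. By the implicit function theorem, it persists and varies smoothly when $Z$ is perturbed.

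\begin{defn}
A trajectory is an \emph{extremal} if it has a nonzero adjoint vector with
\[
\la(X)\le0,\qquad\la(Y)\le0,\qquad\la(aX+bY)=0\quad\text{a.e.}
\]
A loop in $\sr T(X,Y,\psi)$ is \emph{critical} if there is such a $\la$ with $\la(1)=\psi^*\la(0)$.
\end{defn}

Normalizing $|\la(0)|=1$ shows that both conditions are closed, also when $X,Y,\psi$ vary.

\begin{lemma}\label{L:extremal}
Suppose that $t_X$ and $t_Y$ are finite. An extremal consists of finitely many arcs of orbits of $X$ and $Y$, alternately. No arc passes the conjugate point of its origin, and an arc between two switchings ends at that point. At a switching from $Z$ to $Z'$ we have $\la|_\De=0$ and $\la([Z,Z'])>0$. Conversely, following $X$ and $Y$ alternately up to conjugate points gives an extremal.
\end{lemma}
\begin{proof}
For any adjoint vector, \eqref{E:adjoint} shows that $\zeta=\la(Y-X)$ satisfies
\begin{equation}\label{E:switch}
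\dot\zeta=(a+b)\,\la([X,Y]).
\end{equation}
Along an extremal, $\max\{\la(X),\la(Y)\}=0$. At a zero of $\zeta$ we thus have $\la|_\De=0$, so $\la([X,Y])\ne0$ and the zero is simple. Where $\zeta>0$ the trajectory follows $Y$, and where $\zeta<0$ it follows $X$. The sign at a switching comes from \eqref{E:switch}.

Along an arc of $Z$, the plane $\ker\la$ contains $Z$ and is invariant under the flow. The function $\zeta$ vanishes when this plane equals $\De$, which happens once in each half-turn of $\De$. This gives the assertions on the arcs. For the converse, start an $X$-arc with $\la|_\De=0$ and $\la([X,Y])<0$, or a $Y$-arc with the opposite sign.
\end{proof}

Set $\Phi=\Phi_Y\circ\Phi_X$. By the lemma, a critical loop in $\sr T(X,Y)$ has $2m\ge2$ switchings per period and passes through a fixed point of $\Phi^m$.

\begin{defn}
Let $k$ be even. A wedge is \emph{$k$-oscillating} if $t_X,t_Y$ are finite and the first $k$ of the fields
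\[
U_1=X,\quad U_2=\Phi_X^*Y,\quad U_3=\Phi^*U_1,\quad U_4=\Phi^*U_2,\quad U_5=\Phi^*U_3,\ \dots
\]
positively span $\De$ at each point.
\end{defn}

This is an open condition. Let $\la$ belong to the extremal which starts at $q$ with a full $X$-arc, and let $\omega(Z,Z')=\la(0)([Z,Z'])$ be the resulting area form on $\De_q$. The conjugate maps transport $\la$ from each switching to the next, because $\la$ annihilates the field being followed. Hence (\ref{L:extremal}) gives $\omega(U_i,U_{i+1})>0$. So each $U_{i+1}$ is obtained by turning $U_i$ positively through less than a half-turn. The condition says that the total turning from $U_1$ to $U_k$ exceeds $\pi$.

\begin{lemma}\label{L:criterion}
Suppose that $t_X,t_Y$ are finite. If $-\Phi_X^*Y$ or $-\Phi_Y^*X$ lies everywhere in the cone of $(X,Y)$, then the wedge is $4$-oscillating.
\end{lemma}
\begin{proof}
Up to positive factors, $(U_2,U_3,U_4)=\Phi^*(Y,X,\Phi_X^*Y)$ and $(U_1,U_2,U_3)=\Phi_X^*(X,Y,\Phi_Y^*X)$. One of these triples turns through at least $\pi$, and the remaining vector adds a positive angle.
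\end{proof}

\section{Long Trajectories}

In this section we fix a family of $k$-oscillating wedges and diffeomorphisms, with all conjugate times less than $t_+$. Set
\[
T_N=(kN+k+3)\,t_+.
\]

\begin{defn}
Let $f\colon E\to B$ map a metric space to $B=J$ or $B=J\times M\times M$. We say that $f$ \emph{lifts in dimension $N$} on $E'\subset E$ if for each $\delta>0$ there is $\eps>0$ with the following property. Let $P\subset\R^N$ be compact, and let $\phi\colon P\to E'$ and $h\colon P\to B$ be continuous, with $\dist(h,f\phi)<\eps$. Then there is a continuous $\phi'\colon P\to E$ such that
\[
f\phi'=h,\qquad \dist(\phi',\phi)<\delta,\qquad \phi'=\phi\ \text{ wherever } h=f\phi.
\]
\end{defn}

\begin{lemma}\label{L:local}
If $f$ lifts in dimension $N$ on a neighborhood of each point of a compact set, then it does so on that set.
\end{lemma}
\begin{proof}
Take a partition of unity $\beta_1,\dots,\beta_n$ on the set, subordinate to such neighborhoods. Reduce $\delta$ so that they contain the $\delta$-neighborhoods of the supports. Let $h_i$ be the point at the fraction $(\beta_1+\dots+\beta_i)\circ\phi$ of the short geodesic from $f\phi$ to $h$. Starting with $\phi_0=\phi$, lift $h_i$ from $\phi_{i-1}$ over $\phi^{-1}(\operatorname{supp}\beta_i)$, with tolerance $\delta/n$. Nothing changes where $\beta_i\circ\phi=0$, so the lift extends by $\phi_{i-1}$ to a continuous map $\phi_i$. Take $\phi'=\phi_n$.
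\end{proof}

Let $\sr E$ be the space of all pairs $(\tau,\Ga)$, where $\Ga$ is a trajectory of $(X_\tau,Y_\tau)$. Let
\[
f\colon\sr E\to J\times M\times M,\qquad f(\tau,\Ga)=(\tau,\Ga(0),\Ga(1)).
\]
To lift for $f$, we first give $\tau$ and $\Ga(0)$ their new values, keeping the control. It remains to correct a small error in $\Ga(1)$ by changing the control.

\begin{lemma}\label{L:regular}
The map $f$ lifts in all dimensions near any trajectory which is not an extremal. The map $\tau\colon\sr Z\to J$ lifts in all dimensions near any loop which is not critical.
\end{lemma}
\begin{proof}
Consider the derivatives of $\Ga(1)$ along the segments from the given control to all other controls. They form a convex set containing $0$. If $0$ were not interior, a supporting covector would make $\Ga$ an extremal, by \eqref{E:first}. Hence there are controls $w_{\pm1},w_{\pm2},w_{\pm3}$ for which these derivatives are $\pm e_1,\pm e_2,\pm e_3$ in suitable coordinates.

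Given a nearby trajectory with control $w$ and a small $v\in\R^3$, use the control
\[
w+\sum_i\big(v_i^+(w_i-w)+v_i^-(w_{-i}-w)\big),\qquad v_i^\pm=\max\{\pm v_i,0\}.
\]
As a function of $v$, the endpoint differs from $v$ by a map with Lipschitz constant less than $\frac12$. The contraction principle gives a continuous correction, which vanishes with the error.

For loops, apply the same argument to $\psi_\tau(\Ga(1))-\Ga(0)$ in a chart, varying $\Ga(0)$ as well. A supporting covector then satisfies $\la(1)=\psi_\tau^*\la(0)$.
\end{proof}

\begin{lemma}\label{L:index}
Let $(\Ga,\la)$ be an extremal of duration at least $T_N$. Let $F$ be its endpoint, as a function of the durations of the arcs between switchings. Then $dF$ has image $\ker\la(1)$, and the Hessian $\la(1)\circ d^2F$ is positive definite on an $(N+1)$-dimensional subspace of $\ker dF$.
\end{lemma}
\begin{proof}
There are $n=k(N+1)$ consecutive arcs between switchings, the first of which follows $X$ from a point $q$. Vary an arc of $Z$ by replacing $\Phi_Z$ with $\Phi_Z\circ e^{\xi_iZ}$. The $\xi_i$ are local coordinates for the durations of these arcs, since the Jacobian is triangular with positive diagonal. In these coordinates $F$ is a fixed diffeomorphism applied to
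\[
e^{\xi_nU_n}\circ\dots\circ e^{\xi_1U_1}(q).
\]
The differential of this expression is $\sum\xi_iU_i(q)$, with image $\De_q$. The other arcs also contribute vectors in $\ker\la(1)$, so the first assertion holds. On the kernel, Taylor's formula gives the Hessian
\[
Q(\xi)=\sum_{i<j}\xi_i\xi_j\,\omega(U_i,U_j).
\]
This is twice the signed area of the closed polygon with sides $\xi_iU_i(q)$.

Divide the indices into $N+1$ consecutive blocks of length $k$. In each block, stop at the first vector where the turning from the start of the block exceeds $\pi$. The turning is then less than $2\pi$, so suitable positive multiples of these vectors are the sides of a positively oriented convex polygon. Each block thus supports a vector of the kernel with $Q>0$. These vectors are $Q$-orthogonal, because the sides of each polygon sum to zero.
\end{proof}

\begin{prop}\label{P:window}
The map $f$ lifts in dimension $N$ on the set of trajectories with duration in $[T_N,8T_N]$.
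\end{prop}
\begin{proof}
By (\ref{L:local}) and (\ref{L:regular}), it suffices to work near an extremal $e_0$ in this set. Let $e$ be close to $e_0$. Multiply its control by a constant near $1$ on each of the parameter intervals occupied by the arcs of $e_0$. At $e=e_0$ this varies the durations of the arcs. Restrict the variation of these constants to the sum of the subspace in (\ref{L:index}) and a plane which $dF$ maps onto $\ker\la(1)$. In addition, add $|v|^2(1,1)$ to the control, with $v\in\R^{N+1}$.

The endpoint becomes a smooth map $F_e$ on a neighborhood of $0$ in $\R^2\times\R^{N+1}\times\R^{N+1}$. It depends continuously on $e$ in the $C^\infty$ topology. By \eqref{E:first}, the variable $v$ contributes $|v|^2\int\la(X+Y)$ to the second order term of $\la(1)\circ F_{e_0}$. This is negative definite, and there are no mixed terms. The inverse function theorem and the Morse lemma with parameters now give source coordinates, depending continuously on $e$, in which
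\[
F_e(z,\xi_+,\xi_-)=\big(z,\ c_e(z)+|\xi_+|^2-|\xi_-|^2\big).
\]

Give $z$ its required value. We are left with continuous maps $\xi_\pm\colon P\to\R^{N+1}$ and a small function $\eta\colon P\to\R$, and must increase $|\xi_+|^2-|\xi_-|^2$ by $\eta$. On $\{\eta>0\}$ choose a continuous, nowhere zero $\xi$ with $|\xi-\xi_+|<\sqrt\eta$. To do so, approximate $\xi_+/\sqrt\eta$ by a smooth map on an open subset of $\R^N$, and translate it slightly off the origin using Sard's theorem. Replace $\xi_+$ by
\[
\sqrt{|\xi_+|^2+\eta}\ \frac{\xi}{|\xi|}.
\]
This moves $\xi_+$ by at most $3\sqrt\eta$. On $\{\eta<0\}$ treat $\xi_-$ in the same way, and on $\{\eta=0\}$ change neither. The estimate shows that the result is continuous and small.
\end{proof}

Give $\sr Z$ a metric which extends to its one-point compactification.

\begin{prop}\label{P:lift}
The map $\tau\colon\sr Z\to J$ lifts in dimension $N$ on every closed subset which contains no critical loop of duration at most $2T_N$.
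\end{prop}
\begin{proof}
On the compact part where $T\le2T_N$, use (\ref{L:local}) and (\ref{L:regular}).

Suppose next that $2^jT_N\le T\le8\cdot2^jT_N$, with $j\ge0$. Cut the loop into $2^j$ pieces of equal duration. To change $\tau$ to $\tau'$, keep $\Ga(0)$ and the cut points, and replace $\Ga(1)$ by $\psi_{\tau'}^{-1}(\Ga(0))$. Apply (\ref{P:window}) to each piece and concatenate. The permitted size of $|\tau'-\tau|$ does not depend on $j$. With a small tolerance, the duration changes by less than one tenth of its value, in this case and in the previous one.

Choose a partition of unity $\beta_j(T)$, $j\ge-1$, with $\beta_{-1}$ supported in $(0,2T_N]$ and the other $\beta_j$ supported in $[\frac32\cdot2^jT_N,\,5\cdot2^jT_N]$. Supports of the same parity are disjoint. As in (\ref{L:local}), first make the fraction $\beta_j$ of the required change for all odd $j$, and then for all even $j$. The durations remain in the required ranges after the first round.

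Very long loops stay near the point at infinity. For loops of bounded duration only finitely many $j$ occur, and concatenation is uniformly continuous. Hence small tolerances for the pieces give any prescribed tolerance in $\sr Z$.
\end{proof}

\begin{thm}[D]\label{T:D}
Suppose that a family of $k$-oscillating wedges has no critical loop of duration at most $2T_{N+1}$. Then each inclusion $\sr Z_t\subset\sr Z$ is $N$-connected.
\end{thm}
\begin{proof}
Let $\phi\colon(D^n,\partial D^n)\to(\sr Z,\sr Z_t)$, with $n\le N$. Lift the homotopy $(1-s)\tau\phi+st$ by applying (\ref{P:lift}) to finitely many sets $D^n\times[s_i,s_{i+1}]$. The lift is stationary on $\partial D^n$ and ends in $\sr Z_t$.
\end{proof}

\begin{cor}\label{C:nested}\
\begin{enumerate}
\item[(a)] In (\ref{T:D}), suppose that $\psi_\tau$ is constant and that the cones increase with $\tau$. Then the inclusions $\sr Z_t\to\sr Z_{t'}$, $t<t'$, are $N$-connected.
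\item[(b)] Suppose that $(X,Y)$ is $k$-oscillating and that $\sr T(X,Y)$ has no critical loop of duration at most $2T_{N+1}$. Then the map to $\sr T(X,Y)$ from the space of closed $C^1$ paths tangent to the open cone is $N$-connected.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), the total space over $[t,t']$ deformation retracts onto $\sr Z_{t'}$ by increasing $\tau$. For (b), compactness shows that the wedges $(X+\eps Y,Y+\eps X)$ satisfy the same hypotheses for small $\eps\ge0$. Apply (a) and (\ref{L:smooth}).
\end{proof}

\section{Curves with a Final Arc}

In this section and the next, the hypotheses of Theorem A are in force. Set $r=2R$, $X=X_R$ and $Y=Y_R$.

\subsection*{The rod}
Regard $q\in M$ as a geodesic segment of length $r$, the \emph{rod}, with right end $x(q)=\pr e^{-RH}q$ and left end $y(q)=\pr e^{RH}q$. Parallel transport of $q$ along the rod gives the \emph{forward} direction. The field $X$ rotates the rod about $x$, and $Y$ rotates it about $y$. In both cases the angular speed is $1$ and the free end moves forward. We call the fixed end the \emph{pivot}.

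The conjugate times are equal to $\pi$. The map $\alpha=e^{\pi V}$ preserves $V$ and reverses $H$, so
\begin{equation}\label{E:maps}
\Phi_X=e^{2RH}\alpha,\qquad\Phi_Y=e^{-2RH}\alpha,\qquad\Phi=e^{-4RH},\qquad\Phi_X^*Y=V_{-3R}.
\end{equation}
Since $4R<\inj\tilde S$, the vector $V_{-R}$ is a positive combination of $V_{-3R}$ and $V_R$. Hence $-\Phi_X^*Y$ lies in the open cone, and the wedge is $4$-oscillating by (\ref{L:criterion}). These facts hold for every $R<R_*$.

Fix $\eps_0>0$ so small that the fields
\[
W'=Y+\eps_0X\quad\text{and}\quad W=-\Phi_X^*W'
\]
both lie in the open cone.

\begin{prop}\label{P:flexible}
Let $s>0$ be small and $\psi=\Phi_X\circ e^{sW}$. Then $\sr T(X,Y,\psi)$ has no critical loop, and $\sr T(X,Y,\psi)\to\Lambda_\psi$ is a weak equivalence.
\end{prop}
\begin{proof}
Consider a critical loop of $(X_{R'},Y_{R'},\psi)$, where $0<R'\le R$. We have $\psi_*W=-W'$, so $\la(1)(W)=-\la(0)(W')$. Both $\la(1)(W)$ and $\la(0)(W')$ are nonpositive, and therefore both vanish. As $W$ and $W'$ lie in the open cone, $\la$ annihilates $\De$ at both ends. Since $\Phi_X$ preserves $\De$, the map $e^{sW}$ must take one plane of $\De$ to another. This is impossible for small $s>0$.

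The map $\psi$ has no fixed point. By (\ref{C:nested}), all inclusions $\sr T(X,Y,\psi)\to\sr T(X_{R'},Y_{R'},\psi)$ are weak equivalences. Let $R'\to0$, and apply (\ref{L:smooth}) and Smale's theorem.
\end{proof}

We now join $\Phi_X$ to the identity. For $0\le\theta\le\pi$, the \emph{chord} of the arc from $q$ to $e^{\theta X}q$ is the geodesic from $y(q)$ to $y(e^{\theta X}q)$ which is minimizing after the arc is lifted to $\tilde S$.

\begin{lemma}\label{L:chord}
There is a smooth family of diffeomorphisms $\psi_\tau(q)=e^{\theta(q,\tau)X}q$, $\tau\in[0,\pi]$, for which the chord has length $2r\sin\frac\tau2$. It has the following properties.
\begin{enumerate}
\item[(a)] $\psi_0=\id$, $\psi_\pi=\Phi_X$, $\partial_\tau\theta>0$, and $(\psi_\tau)_*X$ is a positive multiple of $X$.
\item[(b)] For $0<\tau<\pi$, the chord makes an acute angle with the forward direction at each of its ends. The map sending $q$ to the initial unit vector of the chord is a diffeomorphism of $M$.
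\end{enumerate}
\end{lemma}
\begin{proof}
Let $l(\theta_1,\theta_2)$ be the distance between two points of a circle of radius $r$ in $\tilde S$, in the angular parameter. Their chord lies in the disc. It is orthogonal to the circle at an end only if it is a diameter. Hence the partial derivatives of $l$ do not vanish for $0<\theta_2-\theta_1<\pi$. Their signs are those found near the diagonal: $\partial_1l<0<\partial_2l$. This is the assertion on the angles.

At $\theta_2=\theta_1$ the function $l^2$ has a nondegenerate minimum in $\theta_2$. At $\theta_2=\theta_1+\pi$ it has a nondegenerate maximum, because tangent circles of radii $r$ and $2r$ have different curvatures by \eqref{E:Jacobi}. So $\tau=2\arcsin(l/2r)$ is smooth up to both ends of $0\le\theta_2-\theta_1\le\pi$, with $\partial_1\tau<0<\partial_2\tau$. This gives the family and proves (a).

For $0<\tau<\pi$, the circles of radius $r$ about the two ends of the chord meet transversally at $x(q)$. Thus $q$ is locally a smooth function of its chord, and the map in (b) is a local diffeomorphism. It takes each circle $y^{-1}(z)$ to the unit circle at $z$, with degree one because of the acute angle.
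\end{proof}

Let $\sr Z$ now denote the total space of $(X,Y,\psi_\tau)$, $\tau\in[0,\pi]$. Its elements are closed trajectories from which a final $X$-arc has been removed. Their durations are bounded below. Indeed, for small $\tau$ this follows from the bound for closed trajectories, and $\psi_\tau$ has no fixed points for $\tau>0$.

Write $\sr Z^{\ge t}$ and $\sr Z^{>t}$ for the superlevel sets of $\tau$. Restoring part of the final arc gives a deformation retraction of $\sr Z^{\ge t}$ onto $\sr Z_t$. In particular, $\sr Z$ deformation retracts onto $\sr T(X,Y)$, and so maps to $\Lambda$.

\subsection*{Critical loops}

\begin{lemma}\label{L:pivots}
The successive pivots of an extremal are points $g(0),g(r),g(2r),\dots$ of a unit speed geodesic $g$. Up to a common positive factor, $\la$ is given on the arc with pivot $g(ir)$ by the pull-back of $-\gen{\dot g(ir),\cdot}$ under the pivot map $x$ or $y$.
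\end{lemma}
\begin{proof}
On the $i$-th arc, $\la$ is invariant under the rotation and annihilates its generator. So it is the pull-back of $-\gen{v_i,\cdot}$, for a fixed vector $v_i$ at the pivot. The sign condition says that $v_i$ has nonnegative product with the forward direction.

Let $n$ be the unit vector pointing from the pivot along the rod. Its derivative points forward, so $\gen{v_i,n}$ increases. At a switching, $v_i$ is parallel to $n$. Hence $v_i$ points along $n$ at a switching which ends the arc, and against $n$ at one which begins it. Thus $v_i$ and $v_{i+1}$ are tangent to the rod at their common switching, and point from the earlier pivot to the later. They have equal norms by the first variation formula, since the rod has constant length.
\end{proof}

For a closed geodesic $g$, define the integer $m(g)=\fl{\ell(g)/2r}$ and the \emph{level} $t(g)\in(0,\pi)$ by
\[
\ell(g)=2r\,m(g)+2r\sin\tfrac{t(g)}2.
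\]

\begin{prop}\label{P:critical}
The critical loops in $\sr Z$ are the following.
\begin{enumerate}
\item[(a)] At $\tau=\pi$, the $X$-arcs of duration $\pi$.
\item[(b)] For each closed geodesic $g$, a circle $\Sigma_g\subset\sr Z_{t(g)}$, parametrized by the choice of origin on $g$. Its loops have $2m(g)+1$ arcs, with pivots $g(0),g(r),\dots,g(2m(g)r)$. They satisfy $\la(X)<0$ at both ends.
\end{enumerate}
\end{prop}
\begin{proof}
By (\ref{L:chord}), $\la(X)$ is either zero at both ends of a critical loop or negative at both ends.

Suppose that it is zero, and regard the loop as beginning and ending with $X$-arcs, possibly trivial. Since $x\circ\psi_\tau=x$, the boundary condition says that $\dot g(0)=\dot g(2mr)$, where $m$ is the number of $Y$-arcs. No closed geodesic has length in $2r\Z$, so $m=0$. The loop is then an $X$-arc of duration $T\le\pi$, with $T+\theta\in2\pi\Z$. This is case (a).

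Suppose that it is negative, so that the first and last arcs follow $Y$. Let $m$ be the number of $X$-arcs. The value $\tau=\pi$ is excluded by the argument with $W$ and $W'$ in (\ref{P:flexible}), which forces $\la|_\De=0$ at the ends. If $\tau=0$, we find $m=0$ as before, and a $Y$-arc shorter than $\pi$ cannot close. So $0<\tau<\pi$.

By (\ref{L:chord}), varying $q=\Ga(1)$ produces all variations of the chord which preserve its length. The first variation formula then gives the following fact.
\begin{enumerate}
\item[($*$)] Covectors annihilating $Y$ at $q$ and at $\psi_\tau(q)$ correspond under $\psi_\tau$ if and only if, up to a common factor, they are the pull-backs by $y$ of the duals of the unit tangents to the chord.
\end{enumerate}
The acute angles fix the sign. Hence the chord continues $g$ from $g(2mr)$ and closes it smoothly, with total length $2mr+2r\sin\frac\tau2$.

Conversely, let $g$ be a closed geodesic with a chosen origin, and set $m=m(g)$ and $\tau=t(g)$. The segment from $g(2mr)$ to $g(\ell(g))$ is the chord of a unique $q$. Start an extremal at $p=\psi_\tau(q)$ with $\la=-y^*\gen{\dot g(0),\cdot}$. Its arc with pivot $g(2mr)$ passes through $q$, by the acute angle property. For $m=0$ we must also check that $q$ comes after $p$. By convexity of the disc, $\gen{\dot g,n}$ is nonpositive at $p$ and nonnegative at $q$, and $p\ne q$, so it does. The resulting loop is critical by ($*$).
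\end{proof}

Fix a small $s>0$ and let $\sr D=\sr T(X,Y,\Phi_X\circ e^{sW})$. Appending the $W$-arc defines a map $\sr D\to\sr Z_\pi$. The composite $\sr D\to\sr Z\to\Lambda$ is a weak equivalence by (\ref{P:flexible}). The next lemma shows that the critical loops of type (a) contribute nothing.

\begin{lemma}\label{L:top}
Given $N$, the map $\sr D\to\sr Z^{\ge t}$ is $N$-connected for all $t<\pi$ sufficiently close to $\pi$.
\end{lemma}
\begin{proof}
Fix a bound on durations. We claim that $\psi_\tau\circ e^{\sigma W}$ has no critical loop within this bound if $\tau<\pi$ and $(\tau,\sigma)$ is close to $(\pi,0)$.

Write $(\psi_\tau)_*W+W'=(\pi-\tau)B_\tau$, with $B_\tau$ smooth. The isotopy $\psi_\tau$ is generated by positive multiples of $X$. Differentiation at $\tau=\pi$ therefore shows that $B_\pi$ is a negative multiple of $[X,Y]$ modulo $\De$. A critical loop satisfies
\[
0\ge\la(1)(W)+\la(0)(W')=(\pi-\tau)\,\la(0)(B_\tau).
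\]
If the claim failed, a limit of such loops would be critical at $(\pi,0)$, with $\la(0)(B_\pi)\le0$. By (\ref{P:critical}) it is a full $X$-arc. Then $\la(0)|_\De=0$ and $\la(0)([X,Y])<0$, a contradiction.

Join $(t,0)$ to $(\pi,\sigma)$ by a segment, with $\sigma>0$ small. The resulting family has no critical loop within the bound, by the claim and (\ref{P:flexible}). By (\ref{T:D}), the inclusions of its two end fibers are as highly connected as we wish. The spaces $\Lambda_\psi$ form a fibration over the segment, and (\ref{P:flexible}) applies at the end $(\pi,\sigma)$. So $\sr Z_t\to\Lambda_{\psi_t}$ is $(N+1)$-connected if the bound is large. The same then holds for $\sr Z^{\ge t}\to\Lambda$, and the lemma follows.
\end{proof}

\section{The Cells of a Closed Geodesic}

\begin{prop}\label{P:cell}
For each closed geodesic $g$ there is a disc bundle $D_g\subset\sr Z$ of rank $d(g)$, with zero section $\Sigma_g$, on which $\tau=t(g)+|\cdot|^2$. Some neighborhood of $\Sigma_g$ can be deformed within $\sr Z$ into $D_g$, without decreasing $\tau$ and without moving the points of $D_g$.
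\end{prop}
\begin{proof}
Let $m=m(g)$. Let $\sr B$ be the set of loops near $\Sigma_g$ which consist of $2m+1$ arcs, following $Y,X,\dots,Y$.

\emph{The index on $\sr B$.} The pivots and the chord of such a loop form a closed geodesic polygon. It has $2m$ sides of length $r$, followed by one of length $2r\sin\frac\tau2$. By (\ref{L:chord}), this identifies $\sr B$ with the manifold of all such polygons near those inscribed in $g$. The function $\tau$ is an increasing function of the total length, with positive derivative.

At a point of $\Sigma_g$, a tangent vector to $\sr B$ consists of a common tangential displacement of the vertices and $2m+1$ arbitrary normal displacements. The Hessian of the length is the index form on the corresponding broken normal Jacobi fields. All sides are shorter than $\inj\tilde S$ and the metric is bumpy. So this form is nondegenerate on the normal displacements, with $\ind(g)$ negative squares and $2m+1-\ind(g)=d(g)$ positive squares. The Morse--Bott lemma gives $D_g$ and the required deformation within $\sr B$.

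\emph{Local deformation into $\sr B$.} Let $e_0\in\Sigma_g$ have control $T_0(1-u_0,u_0)$ and adjoint vector $\la$, and let $\zeta_0=\la(Y-X)$. Divide $[0,1]$ into intervals $I_1,\dots,I_{2m}$, each with one switching time in its interior. For $u$ near $u_0$, define $\bar u$ on $I_i$ as the function with values $0$ and $1$ which jumps once, in the same direction as $u_0$, and has the same integral as $u$. If $m=0$, set $\bar u=1$. The map $u\mapsto\bar u$ is continuous. Put $u_s=(1-s)u+s\bar u$.

For a trajectory starting at $p$ with control $\sigma(1-u,u)$, where $\sigma$ is a smooth positive function, write in a chart
\[
\Psi(\tau,p,\sigma,u)=\psi_\tau(\Ga(1))-p.
\]
Consider a covector annihilating all variations of $\Psi$ in $(p,\sigma)$ at $e_0$. By \eqref{E:first}, it gives an adjoint vector which satisfies the boundary condition and annihilates $Y$ at both ends. By ($*$) this is a multiple of $\la$. Hence some plane $\Pi$ of variations of $(p,\sigma)$ maps isomorphically onto $\ker\la(0)$. Also $\la(0)(\partial_\tau\Psi)<0$, since $\partial_\tau\Psi$ is a positive multiple of $X$.

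For a loop $(\tau,p,T,u)$ near $e_0$, the implicit function theorem therefore gives unique $\tau_s$ near $t(g)$ and small $v_s\in\Pi$ with
\[
\Psi\big(\tau_s,(p,T)+v_s,u_s\big)=0\qquad(0\le s\le1).
\]
This is a deformation into $\sr B$ which fixes the points of $\sr B$. Let $\sigma_s$ be its speed function. Let $\mu_s$ be a covector close to $\la(0)$ which annihilates $d\Psi(\Pi)$. Let $\zeta_s=\la_s(Y-X)$, where $\la_s$ is the adjoint vector ending at $\psi_{\tau_s}^*\mu_s$. Differentiating in $s$ and using \eqref{E:first},
\[
\frac{d\tau_s}{ds}\,\mu_s(\partial_\tau\Psi)+\int_0^1\sigma_s\zeta_s\,(\bar u-u)\,dt=0.
\]

By \eqref{E:switch}, $\sigma_s\zeta_s$ is $C^1$-close to $T_0\zeta_0$. On $I_i$ we may subtract its value at the jump of $\bar u$ without changing the integral. The difference is still $C^1$-close to $T_0\zeta_0$, so it changes sign only at that jump. It is positive where $\bar u=1$ and negative where $\bar u=0$. Thus the integral is nonnegative. The same is true if $m=0$, because then $\zeta_s>0$. We conclude that $d\tau_s/ds\ge0$.

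\emph{Patching.} Cut off the time parameter of each local deformation by a function equal to $1$ near $e_0$. Choose finitely many so that the interiors of the sets where the cutoffs equal $1$ cover $\Sigma_g$, and perform them in succession. Each fixes $\sr B$ pointwise. A loop close enough to a point of $\Sigma_g$ stays near that point until one of them carries it into $\sr B$, where it then remains.
\end{proof}

Given $N$, let $\sr G_N$ be a finite set of closed geodesics which contains those with $d(g)\le N$, and those for which $\Sigma_g$ has a loop of duration at most $2T_{N+1}$. Such a set exists because both conditions bound $m(g)$.

\begin{lemma}\label{L:levels}\
\begin{enumerate}
\item[(a)] If $[t,t']\subset[0,\pi)$ contains no level of $\sr G_N$, then $\sr Z^{\ge t'}\subset\sr Z^{\ge t}$ is $N$-connected.
\item[(b)] Let $t$ be a level of $\sr G_N$, and let $D$ be the union of the $D_g$ with $g\in\sr G_N$ and $t(g)=t$. For all small $\eps>0$, the inclusion $\sr Z^{\ge t+\eps}\cup D\subset\sr Z^{\ge t-\eps}$ is $N$-connected.
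\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is proved like (\ref{T:D}), by raising $\tau$ to $t'$ wherever it is smaller.

For (b), choose relatively compact neighborhoods $O_1\Subset O_2\Subset O_3\Subset O_4$ of the zero section of $D$, such that the deformations of (\ref{P:cell}) are defined on $O_4$. Let $\beta\colon\sr Z\to[0,1]$ vanish on $O_1$ and equal $1$ outside $O_2$. For small $\eps$, the part of $D$ below level $t+\eps$ lies in $O_1$.

Let $\phi$ map a disc of dimension at most $N$ to $\sr Z^{\ge t-\eps}$, with boundary in $\sr Z^{\ge t+\eps}\cup D$. Lift the linear homotopy from $\tau\phi$ to
\[
\tau\phi+(\beta\circ\phi)\max\{t+\eps-\tau\phi,\,0\}.
\]
To do this, apply (\ref{P:lift}) to the closed set $\{|\tau-t|\le\eps_1\}\smallsetminus O_1$, for a fixed small $\eps_1$, and keep all other points still. If $\eps$ is small, points of $O_2$ stay in $O_3$. Every point thus ends in $\sr Z^{\ge t+\eps}\cup O_3$. Now apply (\ref{P:cell}), cut off between $O_3$ and $O_4$. The disc ends in $\sr Z^{\ge t+\eps}\cup D$, and its boundary never leaves that set.
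\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem A]
By (\ref{P:critical}), $\sr T(X,Y)$ has no critical loop. By (\ref{C:nested}), the maps $\sr C_R\to\sr T(X,Y)\leftarrow\sr Z$ are then weak equivalences. Choose a weak equivalence $\sr I\to\sr D$ whose composite with $\sr D\to\Lambda$ is homotopic to Smale's map. Compose it with $\sr D\to\sr Z_\pi$.

Order the closed geodesics by increasing $d(g)$, and those of equal $d(g)$ by decreasing level. By \eqref{E:lower}, each has finitely many predecessors. We attach the bundles to $\sr I$ in this order, extending the map to $\sr Z$ as we go. Let $\sr X^n_t$ be the union of $\sr I$ and the bundles with $d(g)\le n$ and $t(g)>t$. We show, simultaneously with the construction, that
\begin{equation}\label{E:claim}
\sr X^n_t\to\sr Z^{>t}\ \text{ is $n$-connected}\qquad(0\le t<\pi).
\end{equation}

Suppose that $g$ is next, with $d(g)=n$ and $t(g)=t$. Then $\sr X^n_t$ has already been constructed. The sphere bundle $\partial D_g$ has dimension at most $n$. By \eqref{E:claim}, its inclusion in $\sr Z^{>t}$ factors through $\sr X^n_t$ up to homotopy. Attach a copy of $D_g$ by this factorization. Map it to $\sr Z$ by the inclusion of $D_g$, together with the homotopy on a collar.

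To prove \eqref{E:claim} once $\sr X^n_t$ is constructed, descend through the finitely many levels of $\sr G_n$ above $t$. Near $\pi$ the assertion is (\ref{L:top}), and between levels it is preserved by (\ref{L:levels})(a). At a level, use (\ref{L:levels})(b). The bundles of rank at most $n$ are attached to source and target by corresponding maps, which preserves $n$-connectedness. The other bundles add only cells of dimension greater than $n$ to the target.

Finally, $\sr Z^{>0}\subset\sr Z$ is a weak equivalence by (\ref{L:levels})(a). Hence the union $\sr X$ of the $\sr X^n_0$ is weakly equivalent to $\sr Z$, and so homotopy equivalent to $\sr C_R$. By construction, $\sr I\to\sr X\simeq\sr C_R\to\sr I$ is homotopic to the identity.
\end{proof}

\begin{proof}[Proof of (\ref{C:negative})]
The metric is bumpy and $R_*=\infty$. Each nontrivial free homotopy class of $S$ contains exactly one closed geodesic $g$, of index $0$. So $D_g$ is the bundle of all normal displacements of the vertices. It is trivial, of rank $d=2m(g)+1$.

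In $\tilde S$, the left end of a closed-up loop of $\Sigma_g$ draws a chain of circular arches over $g$, each bounding a disc with its chord. Flattening the arches shows that $D_g$ is attached to the component of $\sr I$ containing $g$.

Since $M$ is aspherical, so is this component. Its fundamental group is the centralizer of the tangent lift of $g$ in $\pi_1M$. That group is $\Z^2$, generated by the fiber and a lift of the primitive geodesic, so the component is homotopy equivalent to a torus. The circle $\Sigma_g$ moves the origin once around the primitive geodesic, hence it represents a primitive element of $\Z^2$.

The retraction in Theorem A extends the attaching map over $D_g$. So the attaching map is homotopic to the projection onto this circle. The result of the attachment is the union of $\Ss^1\times\Ss^1$ and $\Ss^1\times\Ss^d$ along the first factor.
\end{proof}

\begin{proof}[Proof of Theorem B]
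Let $R=1/c$. By \eqref{E:Jacobi}, $X_R$ and $Y_R$ are positive multiples of $\mp V+(R+R^3k_\mp)G$, where $k_\mp$ are smooth in $q$ and $R$ up to $R=0$. Consider the wedges
\[
X_\tau=-V+(R+\tau R^3k_-)G,\qquad Y_\tau=V+(R+\tau R^3k_+)G\qquad(0\le\tau\le1),
\]
with $\psi_\tau=\id$. Their open cones define $\sr C_{-c}^{+c}$ at $\tau=0$ and $\sr C_R$ at $\tau=1$.

Conjugate maps depend smoothly on parameters for fields near $\pm V$. Hence those of $X_\tau$ and $Y_\tau$ differ from the maps in \eqref{E:maps} by $O(R^3)$ in the $C^1$ norm. In particular,
\[
\Phi_{X_\tau}^*Y_\tau=V-3RG+O(R^2)=-(2+O(R))X_\tau-(1+O(R))Y_\tau.
\]
For large $c$ the wedges are therefore $4$-oscillating, with conjugate times between $3$ and $4$.

Let $N=\fl{Lc}+1$. A critical loop of duration at most $2T_{N+1}$ gives a fixed point $q$ of $\Phi_\tau^m$, with $m\ge1$ and $4mR\le L_1$. Here $L_1$ depends only on $L$. Since $\Phi_\tau=e^{-4RH}+O(R^3)$ and $m=O(1/R)$, we get
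\[
\dist(e^{-4mRH}q,q)=O(R^2).
\]
The flow of $H$ is conjugate to the geodesic flow. As the metric is bumpy, the map $(q,t)\mapsto(q,e^{-tH}q)$ is transverse to the diagonal for $t>0$. For small $t$ the displacement is comparable to $t$. Hence $4mR$ is within $O(R^2)$ of $0$ or of a length $\ell(g)\le L_1+1$. The first case is impossible for small $R$. The second gives $\dist(c\,\ell(g)/4,\Z)=O(1/c)$, which is excluded if $A$ is large.

So the family has no such critical loop. By compactness it can be continued, with the same property, to a radius arbitrarily close to $R$ which satisfies the hypothesis of Theorem A. This does not change $d(g)$ for $\ell(g)\le A$. By (\ref{T:D}) and (\ref{C:nested}), the map $\sr C_{-c}^{+c}\to\sr I$ agrees in homology, in degrees $j\le Lc$, with the retraction $\sr X\to\sr I$. It is thus onto, with kernel $H_j(\sr X,\sr I;\Z_2)$.

Only geodesics with $d(g)\le N$ affect these groups. By \eqref{E:lower}, they belong to a finite set independent of $c$. By the Thom isomorphism, each contributes one generator in degree $d(g)$ and one in degree $d(g)+1$. Geodesics of equal length have equal level, and are attached only to parts of higher level. For those of different lengths, the values of $d$ differ by at least $3$ once $c$ is large. So no cancellation occurs.
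\end{proof}

\begin{proof}[Proof of Theorem C]
By uniformization, the metric is $e^{2\varphi}$ times a round one. The metrics with conformal factors $e^{2\tau\varphi}$, $0\le\tau\le1$, have curvatures $K_\tau$ with
\[
e^{2\tau\varphi}K_\tau=(1-\tau)+\tau e^{2\varphi}K>0.
\]
Identify their unit tangent bundles by rescaling, and consider the wedges
\[
X=G_\tau+\eps V,\qquad Y=V+\eps G_\tau,\qquad\eps\ge0,
\]
with $\psi=\id$. As $\eps$ decreases to $0$, their open cones exhaust the condition $\ka>0$.

At $\eps=0$ the conjugate times are finite, because $K_\tau>0$. Moreover $\Phi_Y=\alpha=e^{\pi V}$ and $\alpha^*X=-X$. By (\ref{L:criterion}), the wedges are $4$-oscillating for all small $\eps$ and all $\tau$.

Write $\Phi_\eps=\Phi_Y\circ\Phi_X$. At $\eps=0$ we have $\alpha\Phi_X\alpha=\Phi_X^{-1}$, so that
\[
\Phi_0^2=\id.
\]
The map $\Phi_0$ has no fixed point. Indeed, a geodesic returning with the opposite velocity would be symmetric about its midpoint, and would have zero velocity there. Hence, for each odd $m$, the map $\Phi_\eps^m$ has no fixed point when $\eps$ is small.

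For even $m$, take the extremal with $2m$ full arcs from $q$ to $\Phi_0^m(q)=q$. The changes in the durations of its arcs are annihilated by $\la$. So the first variation formula gives
\[
\la(1)\big(\partial_\eps\Phi_\eps^m(q)|_{\eps=0}\big)=\int_0^1\big(a\la(Y)+b\la(X)\big)\,dt<0.
\]
Thus $\Phi_\eps^m$ leaves the identity along a nowhere zero vector field. It has no fixed point for small $\eps>0$, uniformly in $\tau$.

Given $N$, it follows that for all small $\eps>0$ the family parametrized by $\tau$ satisfies the hypothesis of (\ref{T:D}). Let $\eps\to0$ and apply (\ref{L:smooth}). The spaces $\sr C_0^{+\infty}$ for $\tau=0$ and $\tau=1$ are both included $N$-connectedly in the space of pairs $(\tau,\gamma)$, where $\gamma$ has positive curvature for the metric with parameter $\tau$. Since $N$ is arbitrary, they are homotopy equivalent. The last assertion is then the theorem of Little \cite{Little} and Saldanha \cite{Sal} recalled in the introduction.
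\end{proof}

\appendix
\section{Basic Results on Controls}

The facts below are standard. They are included to justify the use of the weak-$*$ topology.

\begin{lemma}\label{L:continuity}
Consider controls for which $a+b$ lies between two fixed positive constants, with the weak-$*$ topology. The flow of $aX+bY$ depends continuously on the control, uniformly in time. So do its derivatives with respect to the initial point and to finitely many smooth parameters. Normalization, restriction and concatenation of trajectories are continuous.
\end{lemma}
\begin{proof}
The solutions are uniformly Lipschitz in time. The control enters their integral equation linearly, so any uniform limit solves the limiting equation. The derivatives solve equations of the same form. For the last assertion, note that weak-$*$ convergence of bounded controls is uniform convergence of their primitives. The three operations preserve this convergence.
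\end{proof}

\begin{proof}[Proof of (\ref{L:smooth})]
Let $\sr T_j=\sr T(X_j,Y_j,\psi)$, and let $\sr S_j\subset\sr S$ be the open subset defined by the $j$-th open cone. Consider a disc in $\sr T_j$ whose boundary comes from $\sr S_j$. After a homotopy of parametrizations, the paths on the boundary are normalized. It suffices to deform the disc within $\sr T_{j+1}$ to a disc in $\sr S_{j+1}$, with its boundary moving continuously in $\sr S_{j+1}$.

Replace each control $w(t)$ by its average over $[(1-\eta)t,(1-\eta)t+\eta]$, or over $[t,t+\eta]$ in the periodic case. For $\eta>0$ this gives continuous controls, which vary continuously in the $C^0$ topology. As $\eta\to0$ they converge to the original ones, weakly over the disc and in $C^0$ over its boundary.

It remains to restore the boundary condition. At any trajectory, the endpoint is a submersion with respect to smooth variations of $w$ of either sign, compactly supported in $(0,1)$. Otherwise \eqref{E:first} would give a nonzero adjoint vector annihilating $\De$ at all times, contradicting \eqref{E:switch}. By compactness, one finite-dimensional space of such variations serves for the whole disc. Apply the implicit function theorem on the orthogonal complement of the kernel. It gives a continuous correction which vanishes at $\eta=0$.

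For small $\eta$, the corrected velocities lie in the open cone of $(X_{j+1},Y_{j+1})$, as required. For a family, the same construction is carried out without changing $\tau$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABL} A.~Agrachev, F.~Boarotto and A.~Lerario, \emph{Homotopically invisible singular curves}, arXiv:1603.08937.
\bibitem{AG} A.~Agrachev and R.~Gamkrelidze, \emph{Symplectic geometry for optimal control}, in Nonlinear Controllability and Optimal Control, Dekker, 1990.
\bibitem{AS} A.~Agrachev and Yu.~Sachkov, \emph{Control theory from the geometric viewpoint}, Springer, 2004.
\bibitem{AGS} E.~Alves, V.~Goulart and N.~C.~Saldanha, \emph{Homotopy type of spaces of locally convex curves in the sphere $\Ss^3$}, arXiv:2205.10928.
\bibitem{Anosov} D.~V.~Anosov, \emph{On generic properties of closed geodesics}, Math. USSR Izv. \textbf{21} (1983), 1--29.
\bibitem{Dubins} L.~E.~Dubins, \emph{On plane curves with curvature}, Pacific J. Math. \textbf{11} (1961), 471--481.
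\bibitem{Kl} W.~Klingenberg, \emph{Lectures on closed geodesics}, Springer, 1978.
\bibitem{Little} J.~A.~Little, \emph{Nondegenerate homotopies of curves on the unit 2-sphere}, J. Differential Geom. \textbf{4} (1970), 339--348.
\bibitem{MS} J.~Mostovoy and R.~Sadykov, \emph{The space of non-degenerate closed curves in a Riemannian manifold}, arXiv:1209.4109.
\bibitem{Otal} J.-P.~Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. \textbf{131} (1990), 151--162.
\bibitem{Palais} R.~Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology \textbf{5} (1966), 1--16.
\bibitem{Sal} N.~C.~Saldanha, \emph{The homotopy type of spaces of locally convex curves in the sphere}, Geom. Topol. \textbf{19} (2015), 1155--1203.
\bibitem{SZ} N.~C.~Saldanha and P.~Z\"uhlke, \emph{On the components of spaces of curves on the 2-sphere with geodesic curvature in a prescribed interval}, arXiv:1304.2629.
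\bibitem{SZflat} N.~C.~Saldanha and P.~Z\"uhlke, \emph{Homotopy type of spaces of curves with constrained curvature on flat surfaces}, arXiv:1410.8590.
\bibitem{SZhyp} N.~C.~Saldanha and P.~Z\"uhlke, \emph{Spaces of curves with constrained curvature on hyperbolic surfaces}, Indiana Univ. Math. J. \textbf{69} (2020).
\bibitem{Smale} S.~Smale, \emph{Regular curves on Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{87} (1958), 492--512.
\bibitem{Zhou} C.~Zhou, \emph{On the homology of the space of curves immersed in the sphere with curvature constrained to a prescribed interval}, arXiv:1809.05612.
\end{thebibliography}

\end{document}
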